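\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Q}{{\bf Q}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\N}{{\bf N}}
\newcommand{\Fp}{{\bf F}_p}
\newcommand{\Gm}{{\bf G}_m}
\newcommand{\XX}{{\cal X}}
\newcommand{\UU}{{\cal U}}
\newcommand{\OO}{{\cal O}}
\newcommand{\DD}{{\cal D}}
\newcommand{\EE}{{\cal E}}
\newcommand{\MM}{{\cal M}}
\newcommand{\LL}{{\cal L}}
\newcommand{\Dc}{\widehat{\cal D}}
\newcommand{\Dd}{{\cal D}^{\dagger}}
\newcommand{\ov}{\overline}
\newcommand{\der}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Car}{Char}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spf}{Spf}
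\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{Distribution algebras of tori and two finiteness problems for arithmetic $\DD$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\XX$ be a smooth formal scheme of relative dimension $d$ over a complete discrete valuation ring of mixed characteristic $(0,p)$. We use the arithmetic distribution algebras of Huyghe and Schmidt to follow certain differential systems on $\XX$ through all levels. We prove that Berthelot's sheaf $\Dd_\XX$, without inverting $p$, is coherent if and only if $d\leq 1$. We also disprove Abe's conjecture on characteristic varieties in every dimension $d\geq 2$: the characteristic varieties of level $m$ of a coherent module need not stabilize, even in the presence of a Frobenius structure.
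\end{abstract}

\renewcommand{\abstractname}{Résumé}
\begin{abstract}
À l'aide des algèbres de distributions arithmétiques des tores, nous montrons que le faisceau $\Dd_\XX$ de Berthelot, sans inverser $p$, est cohérent si et seulement si $\XX$ est de dimension relative au plus $1$. Nous montrons aussi que la conjecture d'Abe sur les variétés caractéristiques est fausse en toute dimension au moins $2$.
\end{abstract}

{\renewcommand{\thefootnote}{}\footnotetext{MSC 2020: 14F10, 14F30, 16S32, 16P70}}
\tableofcontents

\section{Introduction}

Let $p$ be a prime number and $V$ a complete discrete valuation ring of mixed characteristic $(0,p)$ with perfect residue field $k$. Let $\XX$ be a non-empty smooth formal $V$-scheme of relative dimension $d$, with special fibre $X$. Berthelot \cite{Be1} attaches to $\XX$ the sheaves $\Dc^{(m)}_\XX$ of differential operators of level $m$, and their union $\Dd_\XX$. At a fixed level, the rings of sections over affine opens are noetherian, and a coherent module has a characteristic variety in $T^*X$. This article studies what remains of these two properties when $m$ tends to infinity.

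\vskip5pt
The first problem goes back to \cite{Be1}, where $\Dd_{\XX,\Q}$ is shown to be coherent. The proof uses the flatness of the transition maps, which is available only after inverting $p$. It leaves open whether $\Dd_\XX$ itself is coherent.

The second problem is a conjecture of Abe \cite{Ab}. For a coherent module $\MM$ of finite level, let $\Car^{(m)}(\MM)$ be the characteristic variety of the module obtained by raising the level to $m$. Abe conjectured that for large $m$ this is the support of the microlocalization of $\MM$, and he proved this for curves. The conjecture implies that $\Car^{(m)}(\MM)$ is eventually constant. It would thus give a characteristic variety to every coherent $\Dd_{\XX,\Q}$-module, with or without a Frobenius structure.

We show that $\Dd_\XX$ is coherent exactly when $d\leq 1$, and that Abe's conjecture is false for every $d\geq 2$.

\vskip5pt
The idea comes from Huyghe and Schmidt \cite{HS}. They construct distribution algebras $D^{(m)}(G)$ of level $m$ for a smooth affine group scheme $G$, and identify them, as filtered algebras, with the invariant operators of level $m$. Every $\XX$ is locally étale over a torus $T$. Hence $\Dc^{(m)}_\XX$ locally contains the commutative ring $\widehat D^{(m)}(T)$, which consists of the functions on $\Z_p^d$ that are given by integral power series on balls of radius $p^{-m}$. For a system of invariant operators, raising the level amounts to looking at a $p$-adic variety at finer and finer scales. All our counterexamples are found in this way.

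\vskip5pt
The article is organized as follows. Section~\ref{sec-rec} recalls the facts on arithmetic differential operators that we use and states Abe's conjecture. Section~\ref{sec-dist} describes the distribution algebras of a torus and their relation with the operators on $\XX$.

In section~\ref{sec-car} we compute, at every level, the characteristic variety of the module $\MM_P$ defined by one invariant operator $P$ (\ref{thm-formula}). We deduce the following.

\vskip3pt
\noindent{\bf Theorem \ref{thm-abe}.} {\it Suppose $d\geq 2$. There is a vector field $P$ on an affine open of $\XX$ such that, for every $m$, neither of $\Car^{(m)}(\MM_P)$ and $\Car^{(m+1)}(\MM_P)$ contains the other. If $d\geq 3$, there is also an example in which the $\Car^{(m)}$ are pairwise distinct hypersurfaces with dense union, and an example in which their number of irreducible components does not stabilize.}
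\vskip3pt

The last example shows that the failure does not depend on how the characteristic varieties of different levels are placed in $T^*X$. In \ref{prop-frob} we show that the conjecture also fails for modules with a Frobenius structure. In \ref{prop-period} we prove that, over a finite extension of $\Q_p$, the sequence attached to an invariant operator is always eventually periodic.

Section~\ref{sec-coh} answers the coherence question.

\vskip3pt
\noindent{\bf Theorem \ref{thm-coh}.} {\it The sheaf $\Dd_\XX$ is coherent if and only if $d\leq 1$. If $d\geq 2$, none of its stalks is a coherent ring.}
\vskip3pt

The closest earlier result on coherence that we know is commutative. Nagpal and Snowden \cite{NS} showed that the divided power algebra over $\Z_p$ is coherent in one variable and not in two. The relations used in \ref{prop-noncoh} are a multiplicative analogue of this phenomenon. Our proof for curves is different from theirs. It uses a form of Bernstein's inequality (\ref{prop-hered}) that we do not claim as new; compare \cite{Ga}, \cite{Ca} and \cite{AW}.

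As for characteristic varieties, Abe observed that the inclusion $\Car^{(m+1)}\subset\Car^{(m)}$ can fail at an individual step, already on a curve. The point here is that it can fail at infinitely many steps. Caro \cite{Ca} defined dimension and holonomicity without a Frobenius structure. Our examples have dimension $2d-1$, so they are not holonomic, and we do not decide the conjecture for holonomic modules.

\vskip5pt
{\it Notation.} We write $\pi$ for a uniformizer of $V$, $K$ for its fraction field, and $v$ for the valuation with $v(p)=1$. A bar denotes reduction modulo $\pi$, and the index $\Q$ means that $p$ is inverted. Modules are left modules unless stated otherwise. We use the usual multi-index conventions.

\section{Recollections on arithmetic differential operators}\label{sec-rec}

\subsection{Sheaves of differential operators}\label{ss-sheaves}

Let $\UU=\Spf A$ be an affine open of $\XX$ with étale coordinates $x_1,\dots,x_d$. For $n\in\N^d$ put
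$$\der^{[n]}=\prod_i\frac{\der_i^{n_i}}{n_i!},\qquad q_n!=\prod_i\lfloor n_i/p^m\rfloor!,\qquad \der^{\la n\ra}=q_n!\,\der^{[n]}.$$
The sections of $\Dc^{(m)}_\XX$ over $\UU$ are the series $\sum f_n\der^{\la n\ra}$ with $f_n\in A$ tending to $0$. The reduction of $\Dc^{(m)}_\XX$ modulo $\pi$ is denoted by $\DD^{(m)}_X$.

The sheaf $\Dd_\XX=\varinjlim_m\Dc^{(m)}_\XX$ has no $\pi$-torsion and acts $V$-linearly on $\OO_\XX$. Its reduction modulo $\pi$ is Grothendieck's sheaf $\DD_X$. Locally, the formal adjoint identifies $\Dd_\XX$ with its opposite ring, so left and right coherence are equivalent. We use the following published results.

\begin{enumerate}
\item[(a)] For $\UU$ affine, $\Gamma(\UU,\Dc^{(m)}_\XX)$ is noetherian. Global sections give an equivalence between coherent $\Dc^{(m)}_\UU$-modules and finitely generated modules over this ring, and likewise after inverting $p$ \cite[3.3, 3.4]{Be1}.
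\item[(b)] The sheaf $\Dd_{\XX,\Q}$ is flat on both sides over $\Dc^{(m)}_{\XX,\Q}$ \cite[3.5]{Be1}.
\item[(c)] The sheaf $\DD^{(m)}_X$ is an Azumaya algebra over its centre. This centre is the algebra of functions on the cotangent bundle of the $(m+1)$-st Frobenius twist of $X$ \cite[\S 3]{GLQ}.
\item[(d)] Let $V=W({\bf F}_q)$ with $q=p^s$, and let $F:\XX\to\XX$ be a $V$-linear lifting of the $q$-power Frobenius. If $\LL$ is a coherent $\Dc^{(m)}_\XX$-module, then $F^*\LL$ is a coherent $\Dc^{(m+s)}_\XX$-module, on which vector fields act through the pull-back connection. This structure is compatible with change of level \cite[4.1, 4.2]{Be2}.
\end{enumerate}

\subsection{Characteristic varieties}\label{ss-car}

We follow \cite[5.2]{Be3}. Let $\xi_i^{\la j\ra}$ be the symbol of $\der_i^{\la j\ra}$. The $\OO_X$-algebra $\gr\DD^{(m)}_X$ is generated by the $\xi_i^{\la p^j\ra}$ with $j\leq m$. Those with $j<m$ are nilpotent, and the reduced quotient is the polynomial algebra on the $\xi_i^{\la p^m\ra}$. The $\OO_X$-linear map
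\begin{equation}\label{eq-ident}
\xi_i^{\la p^m\ra}\longmapsto \xi_i^{\,p^m}
\end{equation}
does not depend on the coordinates. It identifies the space underlying $\Spec\gr\DD^{(m)}_X$ with the space underlying $T^*X$.

Given a coherent $\Dc^{(m)}_{\XX,\Q}$-module, choose a coherent $\Dc^{(m)}_\XX$-lattice $\LL$ without $\pi$-torsion and a good filtration of $\ov\LL$. The characteristic variety is the support of $\gr\ov\LL$, regarded as a closed subset of $T^*X$. It is independent of the choices. Its formation commutes with restriction to opens and with finite unramified extension of $V$.

If $\MM$ is a coherent $\Dc^{(m_0)}_{\XX,\Q}$-module and $m\geq m_0$, we put $\MM^{(m)}=\Dc^{(m)}_{\XX,\Q}\otimes\MM$ and write $\Car^{(m)}(\MM)$ for the characteristic variety of $\MM^{(m)}$.

Abe constructs on $T^*X$ an inductive system of sheaves of microdifferential operators $\EE^{(m,\dagger)}_{\XX,\Q}$, compatible with the system $\Dc^{(m)}_{\XX,\Q}$.

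\begin{conj}[{Abe \cite[\S 7]{Ab}}]\label{conj-abe}
Suppose that $\XX$ is quasi-compact, and let $\MM$ be as above. For all large $m$,
$$\Car^{(m)}(\MM)=\Supp\bigl(\EE^{(m,\dagger)}_{\XX,\Q}\otimes\MM\bigr).$$
\end{conj}

Since the sheaves form an inductive system of rings, the right-hand side decreases with $m$. The conjecture therefore implies
\begin{equation}\label{eq-stab}
\Car^{(m+1)}(\MM)\subset\Car^{(m)}(\MM)\qquad\text{for all large } m.
\end{equation}
We shall contradict (\ref{eq-stab}) away from the zero section. No other property of Abe's sheaves is needed.

\section{Distribution algebras of a torus}\label{sec-dist}

\subsection{Description at a finite level}

For a smooth affine group scheme $G$ over $V$, the algebra $D^{(m)}(G)$ is the union of the duals of the divided power neighbourhoods of level $m$ of the unit section. Its graded algebra is the symmetric algebra of level $m$ of $\mathrm{Lie}(G)$. There is a filtered isomorphism $Q_m$ from $D^{(m)}(G)$ onto the algebra of invariant operators of level $m$ on $G$ \cite[4.1, 4.4]{HS}.

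Let $T=\Gm^r$ and $R_m=D^{(m)}(T)$. By the computations for $\Gm$ in loc.\ cit., $R_m$ is the subring of $K[\theta_1,\dots,\theta_r]$ with $V$-basis
$$b_n=q_n!\binom{\theta}{n}\qquad(n\in\N^r).$$
The element $b_n$ has order $|n|$, and $Q_m(b_n)=x^n\der^{\la n\ra}$. In particular $Q_m(\theta_i)=x_i\der_i$. We write $\widehat R_m$ for the $p$-adic completion of $R_m$, and we put $I_m=\{0,\dots,p^m-1\}^r$.

\begin{prop}\label{prop-amice}
The map $f\mapsto\bigl(f(a+p^mu)\bigr)_{a\in I_m}$ induces an isomorphism of rings
$$\widehat R_m\ \simeq\ \prod_{a\in I_m}V\la u_1,\dots,u_r\ra .$$
\end{prop}

\begin{proof}
For $r=1$ and $V=\Z_p$ this is Amice's theorem: the polynomials $\lfloor n/p^m\rfloor!\binom{\theta}{n}$ form an orthonormal basis of the space of functions that are analytic on each ball $a+p^m\Z_p$ (\cite{Am}; see \cite[I.4.7]{Co}). The general case follows by completed tensor product.
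\end{proof}

Put $y_i=\binom{\theta_i}{p^m}\in R_m$, and let $\Xi_i\in\gr\ov R_m$ be its symbol. As in \ref{ss-car}, the ring $\gr\ov R_m$ is finite over $k[\Xi_1,\dots,\Xi_r]$, and this polynomial ring maps isomorphically onto its reduced quotient.

\begin{lem}\label{lem-y}
In each factor of $\ov R_m=\prod_a k[u_1,\dots,u_r]$, the image of $y_i$ is $u_i$.
\end{lem}

\begin{proof}
We may take $r=1$. Among the integers $j$ with $a-p^m<j\leq a$, the only multiple of $p^m$ is $0$. Hence
$$\binom{a+p^mu}{p^m}=c\,u\prod_{j\neq 0}\Bigl(1+\frac{p^m}{j}\,u\Bigr)$$
for some $c\in\Q$, and every factor of the product is congruent to $1$ modulo $p$. Setting $u=1$ gives $c\equiv\binom{a+p^m}{p^m}\equiv 1\pmod p$, by Lucas' theorem.
\end{proof}

\subsection{Links with the differential sheaves on $\XX$}\label{ss-links}

\begin{defi}
A toric chart of $\XX$ is a connected affine open $\UU=\Spf A$ with étale coordinates $x_1,\dots,x_d$ that are units of $A$.
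\end{defi}

Every point lies in a toric chart, since a coordinate $x_i$ vanishing at the point can be replaced by $1+x_i$.

Fix a toric chart, with special fibre $U$, and an integer $r\leq d$. Put $x'=(x_{r+1},\dots,x_d)$. Invariant operators pull back along the étale map defined by the coordinates. So the formula $b_n\mapsto x^n\der^{\la n\ra}$ defines a ring homomorphism $\widehat R_m\to\Gamma(\UU,\Dc^{(m)}_\XX)$, whose image commutes with $x'$. We write $\theta_i$ for $x_i\der_i$, and $\zeta_i=x_i\xi_i$ for the corresponding function on $T^*U$.

Put $\ov D=\Gamma(U,\DD^{(m)}_X)$ and $\ov S=\ov R_m[x']$, with $x'$ of order $0$. Let $W\subset\ov D$ be the $k$-span of the $\der^{\la l\ra}$ with $l_1=\dots=l_r=0$.

\begin{prop}\label{prop-pbw}
Multiplication is a filtered isomorphism of right $\ov S$-modules
$$W\otimes_k\ov A\otimes_{k[x']}\ov S\ \simeq\ \ov D .$$
The ring $\ov A$ is flat over $k[x']$.
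\end{prop}

\begin{proof}
The $x_i$ are units, so the symbols of the products $\der^{\la l\ra}b_n$ form an $\ov A$-basis of $\gr\ov D$. Thus the map is an isomorphism on graded modules, and hence a filtered isomorphism. Flatness holds because the coordinates are étale.
\end{proof}

We also need the following congruence.

\begin{lem}\label{lem-cong}
Let $P\in\Gamma(\UU,\Dc^{(m)}_\XX)$, let $j\geq m$, and let $l,l'\in\N^d$ be congruent modulo $p^j$. Then
$$x^{-l}P(x^l)\equiv x^{-l'}P(x^{l'})\pmod{p^{j-m}A}.$$
\end{lem}

\begin{proof}
Take $r=d$ and write $P=\sum f_nb_n$ with $f_n\in A$ tending to $0$. Then $x^{-l}P(x^l)=\sum f_nb_n(l)$. We have $l=a+p^mu$ and $l'=a+p^mu'$ with $a\in I_m$ and $u\equiv u'\pmod{p^{j-m}}$. By \ref{prop-amice}, $b_n(a+p^mu)$ is a polynomial in $u$ with coefficients in $V$. The congruence follows.
\end{proof}

\section{Characteristic varieties at a finite level}\label{sec-car}

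For a differential operator $P$ on $\UU$ we put $\MM_P=\Dc^{(0)}_{\UU,\Q}/\Dc^{(0)}_{\UU,\Q}P$. Then $\MM_P^{(m)}=\Dc^{(m)}_{\UU,\Q}/\Dc^{(m)}_{\UU,\Q}P$.

\subsection{The general formula}

We keep the notation of \ref{ss-links}. Let $P$ be a non-zero element of $K[x'][\theta_1,\dots,\theta_r]$. For $a\in I_m$, choose $c_a\in K^\times$ such that $c_aP(a+p^mu)$ has coefficients in $V$ and non-zero reduction $\ov P_a\in k[x',u]$. We denote by $\ini_{a,m}(P)$ the homogeneous part of $\ov P_a$ of highest degree in $u$. It is well defined up to a factor in $k^\times$.

\begin{thm}\label{thm-formula}
For every $m\geq 0$,
$$\Car^{(m)}(\MM_P)=\bigcup_{a\in I_m}\Bigl\{\ini_{a,m}(P)\bigl(x',\zeta_1^{p^m},\dots,\zeta_r^{p^m}\bigr)=0\Bigr\}\subset T^*U .$$
\end{thm}

\begin{proof}
We first construct a lattice. By \ref{prop-amice}, the family $c=(c_a)$ is a unit of $\widehat R_{m,\Q}$, and $P_m=cP$ lies in $\widehat R_m[x']$. So
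$$\LL^{(m)}=\Dc^{(m)}_\UU/\Dc^{(m)}_\UU P_m$$
satisfies $\LL^{(m)}_\Q=\MM_P^{(m)}$. The element $\ov P_m=(\ov P_a)_a$ is not a zero divisor in $\ov S=\prod_ak[x',u]$. By \ref{prop-pbw}, right multiplication by $\ov P_m$ is injective on $\ov D$. Consequently, if $\pi B=B'P_m$ for operators $B$ and $B'$ of level $m$, then $\pi$ divides $B'$, and $B$ is a left multiple of $P_m$. Thus $\LL^{(m)}$ has no $\pi$-torsion.

Give $\ov D/\ov D\,\ov P_m$ and $N=\ov S/\ov S\,\ov P_m$ their quotient filtrations, which are good. Applying \ref{prop-pbw} again, and using the flatness of $\ov A$ over $k[x']$, we get
$$\gr(\ov D/\ov D\,\ov P_m)=W\otimes_k\ov A\otimes_{k[x']}\gr N=\gr\ov D\otimes_{\gr\ov S}\gr N .$$
Hence $\Car^{(m)}(\MM_P)$ is the inverse image of the support of $\gr N$. We may compute this support in $\Spec k[x',\Xi]$.

Filter the polynomial ring $k[x',y_1,\dots,y_r]$ by giving order $0$ to $x'$ and order $p^m$ to each $y_i$. Since $\gr\ov S$ is finite over $k[x',\Xi]$, the filtration of $N$ is good for this ring too. The support of the graded module does not depend on the good filtration. By \ref{lem-y},
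$$N=\bigoplus_{a\in I_m}k[x',y]/\bigl(\ov P_a(x',y)\bigr)$$
as a $k[x',y]$-module. For the direct sum of the quotient filtrations, the graded module is $\bigoplus_ak[x',\Xi]/(\ini_{a,m}(P))$.

Finally, the image of $\Xi_i$ in $\gr\ov D$ is $x_i^{p^m}\xi_i^{\la p^m\ra}$, and (\ref{eq-ident}) sends this element to $\zeta_i^{p^m}$.
\end{proof}

\subsection{Variation with the level}

We apply the formula to three operators. In the first two, the variation comes from the exponent $p^m$ in \ref{thm-formula}.

\begin{prop}\label{prop-lambda}
Let $d\geq 2$, $\lambda\in V$ and $P=\theta_1-\lambda\theta_2$. For every $m$,
$$\Car^{(m)}(\MM_P)=\bigl\{\zeta_1=\ov\lambda^{\,p^{-m}}\zeta_2\bigr\}.$$
\end{prop}

\begin{proof}
Take $r=2$. We have
$$P(a+p^mu)=(a_1-\lambda a_2)+p^m(u_1-\lambda u_2).$$
So $\ini_{a,m}(P)$ is a non-zero constant if $v(a_1-\lambda a_2)<m$, and is $u_1-\ov\lambda u_2$ otherwise. The second case occurs for $a=0$. By \ref{thm-formula}, the variety is defined by $\zeta_1^{p^m}=\ov\lambda\,\zeta_2^{p^m}$.
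\end{proof}

\begin{prop}\label{prop-dense}
Let $d\geq 3$, suppose that $x_3^p-x_3$ is a unit on $\UU$, and let $P=\theta_1-x_3\theta_2$. For every $m$,
$$\Car^{(m)}(\MM_P)=\bigl\{\zeta_1^{p^m}=x_3\,\zeta_2^{p^m}\bigr\}.$$
These hypersurfaces are pairwise distinct, and the union of any infinitely many of them is dense in $T^*U$.
\end{prop}

\begin{proof}
Take $r=2$. If $a\neq 0$, then $\min(v(a_1),v(a_2))<m$. So $\ini_{a,m}(P)=\alpha_1-\alpha_2x_3$ for some non-zero $(\alpha_1,\alpha_2)\in\Fp^2$, and this is a unit on $U$. For $a=0$ we get $u_1-x_3u_2$. This proves the formula.

Over a geometric generic point of $U$, the variety is the hyperplane $\zeta_1=x_3^{p^{-m}}\zeta_2$. These hyperplanes are distinct, because $x_3$ is transcendental over $k$. An infinite union of distinct hyperplanes is Zariski dense.
\end{proof}

In the third example all components are defined over $\Fp$, and the variation comes from the choice of $a$.

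\begin{prop}\label{prop-trop}
Let $d\geq 3$ and $s\geq 3$, and let
$$P=\theta_1^{3s}\theta_3^3+p\,\theta_2^6+p^2\theta_1^{6s}.$$
For $m\geq 1$, the variety $\Car^{(m)}(\MM_P)$ is $\{\zeta_2\zeta_3=0\}$ if $s$ divides $m$, and is $\{\zeta_2=0\}$ otherwise.
\end{prop}

\begin{proof}
Take $r=3$. For $a\in I_m$ put $w_i=\min(v(a_i),m)$. Every $w\in\{0,\dots,m\}^3$ occurs. The reduction of $p^{-w_i}(a_i+p^mu_i)$ is a non-zero constant if $w_i<m$, and is $u_i$ if $w_i=m$.

After the substitution $\theta=a+p^mu$, the three terms of $P$ have Gauss valuations
$$3(sw_1+w_3),\qquad 6w_2+1,\qquad 6sw_1+2 .$$
These are distinct modulo $3$, so exactly one of them is smallest. Therefore $\ini_{a,m}(P)$ is a monomial. It involves $u_i$ if and only if $w_i=m$ and $\theta_i$ occurs in the term of smallest valuation.

If $w_1=m$, the first and third valuations are at least $9m>6m+1$, so the second is smallest. Thus $u_1$ never occurs. Taking $a=0$ shows that $u_2$ occurs for every $m$.

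The variable $u_3$ occurs if and only if $w_3=m$ and the first valuation is smallest. The latter condition reads
$$sw_1+m\leq 2w_2\qquad\text{and}\qquad m\leq sw_1 .$$
Since $w_2\leq m$, these inequalities force $sw_1=m$. Conversely, if $s$ divides $m$, they hold for $w=(m/s,m,m)$. We conclude by \ref{thm-formula}.
\end{proof}

\begin{thm}\label{thm-abe}
Suppose $d\geq 2$.
\begin{enumerate}
\item[(i)] There is a vector field $P$ on a non-empty affine open of $\XX$ such that, for every $m$, neither of $\Car^{(m)}(\MM_P)$ and $\Car^{(m+1)}(\MM_P)$ contains the other. In particular, Conjecture~\ref{conj-abe} is false in every dimension $d\geq 2$, over every $V$.
\item[(ii)] If $d\geq 3$, the vector field can be chosen so that the $\Car^{(m)}(\MM_P)$ are pairwise distinct hypersurfaces whose union is dense in the cotangent bundle.
\item[(iii)] If $d\geq 3$, there is an operator $P$ on a non-empty affine open of $\XX$ such that the number of irreducible components of $\Car^{(m)}(\MM_P)$ is not eventually constant.
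\end{enumerate}
\end{thm}

\begin{proof}
Parts (ii) and (iii) follow from \ref{prop-dense} and \ref{prop-trop}. If $k\neq\Fp$, part (i) follows from \ref{prop-lambda} with $\ov\lambda\notin\Fp$, since then $\ov\lambda^{\,p^{-m}}\neq\ov\lambda^{\,p^{-m-1}}$.

Suppose $k=\Fp$. We use a non-split torus. Let $V'=V\otimes_{\Z_p}W({\bf F}_{p^2})$, with conjugation $\sigma$, and choose $\omega\in V'$ with $\ov\omega\notin\Fp$. Let $t_1,\dots,t_d$ be étale coordinates on an affine open of $\XX$. Put
$$x_1=t_1+\omega t_2,\qquad x_2=t_1+\sigma(\omega)t_2,\qquad x_i=t_i\quad(i\geq 3).$$
The product $x_1\cdots x_d$ is defined over $V$, and we shrink the open so that it is a unit. The $x_i$ are étale coordinates over $V'$, and $\sigma$ exchanges $\theta_1$ and $\theta_2$. Hence, for $\mu\in V'^{\times}$, the vector field
$$P=\mu\theta_1+\sigma(\mu)\theta_2$$
is defined over $V$.

Over $V'$ we have $P=\mu(\theta_1-\lambda\theta_2)$ with $\ov\lambda=-\ov\mu^{\,p-1}$. The element $\ov\mu^{\,p-1}$ takes $p+1\geq 3$ values as $\mu$ varies, and at most two of them lie in $\Fp$. So we can arrange that $\ov\lambda\notin\Fp$. Characteristic varieties commute with the extension $V'/V$, and \ref{prop-lambda} gives (i).
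\end{proof}

Remark: take $\XX$ to be the formal projective space, with its standard affine coordinates. The vector fields in (i) are then linear, so they extend to $\XX$. The conjecture therefore also fails on proper formal schemes, in every dimension $d\geq 2$.

\subsection{Frobenius structures}

Let $q=p^s$ with $s\geq 2$, let $V=W({\bf F}_q)$, and let $\XX=\Spf A$ be the formal completion of $\Gm^2$. Let $F:\XX\to\XX$ be given by $x_i\mapsto x_i^q$. Choose $\lambda\in V$ such that $\ov\lambda$ generates ${\bf F}_q$ over $\Fp$. Put $P=\theta_1-\lambda\theta_2$, $\MM=\MM_P$ and $\MM^\dagger=\Dd_{\XX,\Q}/\Dd_{\XX,\Q}P$.

\begin{prop}\label{prop-frob}
There are compatible isomorphisms $\MM^{(m+s)}\simeq F^*\MM^{(m)}$, and hence an isomorphism $\MM^\dagger\simeq F^*\MM^\dagger$. The sequence $\Car^{(m)}(\MM)$ runs cyclically through $s$ distinct hypersurfaces.
\end{prop}

\begin{proof}
The last assertion follows from \ref{prop-lambda}.

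Let $g_m$ be the canonical generator of the lattice $\LL^{(m)}$ constructed in the proof of \ref{thm-formula}. Since $\ov\lambda\notin\Fp$, we have $v(a_1-\lambda a_2)<m$ for every non-zero $a\in I_m$. So the component of $P_m$ at such an $a$ is a unit, and the corresponding idempotent of $\widehat R_m$ kills $g_m$. At $a=0$ we can take the component to be $u_1-\lambda u_2$, where $u_i=\theta_i/p^m$. The global sections of $\ov\LL{}^{(m)}$ are therefore $\ov A\otimes_kk[u_2]$.

The module of global sections of $\LL^{(m)}$ is complete and has no $\pi$-torsion. It follows that each of its elements can be written uniquely as
$$\sum_{j\geq 0}f_j\,(\theta_2/p^m)^jg_m,\qquad f_j\in A,\quad f_j\to 0 .$$
Since $F$ is finite and free, the elements $1\otimes(\theta_2/p^m)^jg_m$ form a topological $A$-basis of the sections of $F^*\LL^{(m)}$ in the same sense.

In $F^*\MM^{(m)}$ we have $\theta_i(1\otimes h)=q\,(1\otimes\theta_ih)$ for every section $h$ of $\MM^{(m)}$. In particular $P$ kills $1\otimes g_m$. By \ref{ss-sheaves}(d), we obtain a $\Dc^{(m+s)}_{\XX,\Q}$-linear map
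$$\Phi_m:\MM^{(m+s)}\to F^*\MM^{(m)},\qquad g_{m+s}\mapsto 1\otimes g_m .$$
It maps $\LL^{(m+s)}$ into $F^*\LL^{(m)}$, so it is $p$-adically continuous. It sends $(\theta_2/p^{m+s})^jg_{m+s}$ to $1\otimes(\theta_2/p^m)^jg_m$. Hence it is bijective on global sections, and it is an isomorphism by \ref{ss-sheaves}(a).

The maps $\Phi_m$ are compatible because they match the generators. Passing to the limit over $m$ gives $\MM^\dagger\simeq F^*\MM^\dagger$.
\end{proof}

Remark: Berthelot defines the characteristic variety of a module with a Frobenius structure by means of a model of finite level \cite[5.2]{Be3}. The proposition shows that, for the $p^s$-power Frobenius, the result can depend on the class of this level modulo $s$.

\subsection{Periodicity for invariant operators}

By \ref{prop-dense}, the sequence $\Car^{(m)}(\MM)$ need not be eventually periodic, even over $\Z_p$. For invariant operators it is.

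\begin{prop}\label{prop-period}
Suppose that $K$ is finite over $\Q_p$, and let $P\in K[\theta_1,\dots,\theta_d]$ be non-zero. Then $m\mapsto\Car^{(m)}(\MM_P)$ is eventually periodic.
\end{prop}

\begin{proof}
There are only finitely many non-zero homogeneous $h\in k[u]$ of degree at most $\deg P$. For such an $h$, let $\Sigma_h$ be the set of non-zero $b\in\Z_p$ with the following property: for some $a\in\Z_p^d$, the normalized reduction of $P(a+bu)$ has highest homogeneous part proportional to $h$. Translating $u$ by a vector of $\Z_p^d$ does not change this part. Hence $h$ is proportional to some $\ini_{a,m}(P)$ with $a\in I_m$ if and only if $p^m\in\Sigma_h$.

The condition on $(a,b)$ is a Boolean combination of inequalities $v(f(a,b))\leq v(g(a,b))$, with $f$ and $g$ polynomials over $K$. Taking norms from $K$ to $\Q_p$, we see that $\Sigma_h$ is first-order definable in the field $\Q_p$.

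By Macintyre's theorem \cite{Ma}, a definable subset of $\Q_p$ is a Boolean combination of sets $\{b: f(b)\text{ is an $n$-th power}\}$ with $f\in\Q_p[b]$. For $f\neq 0$ we have $f(p^m)=c\,p^{jm}(1+o(1))$, with $c$ and $j$ fixed. So for large $m$, whether $f(p^m)$ is an $n$-th power depends only on $m$ modulo $n$. The set of forms $h$ that occur at level $m$ is therefore eventually periodic in $m$.

Since $k$ is finite, the zero set of $h(\zeta_1^{p^m},\dots,\zeta_d^{p^m})$ is periodic in $m$ for each $h$. We conclude by \ref{thm-formula}.
\end{proof}

\section{Coherence of the weakly completed sheaf}\label{sec-coh}

\subsection{Dimension at least two}

\begin{prop}\label{prop-noncoh}
Suppose $d\geq 2$, and let $z$ be a point of a toric chart $\UU=\Spf A$. The module of relations
$${\cal K}_z=\bigl\{(P_1,P_2)\in(\Dd_{\XX,z})^2\ :\ P_1\theta_1+P_2\theta_2=0\bigr\}$$
is not finitely generated.
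\end{prop}

\begin{proof}
Suppose that it is. After shrinking $\UU$, we may assume that ${\cal K}_z$ is generated by finitely many relations whose entries lie in $\Gamma(\UU,\Dc^{(m)}_\XX)$, for a single $m$.

Let $(P_1,P_2)$ be one of them, and let $j\geq m$. Applying the relation to the function $x_1^{p^j}$ gives $p^jP_1(x_1^{p^j})=0$, so $P_1(x_1^{p^j})=0$. By \ref{lem-cong}, $P_1(1)\in p^{j-m}A$. This holds for all $j\geq m$, so $P_1(1)=0$. A second application of \ref{lem-cong} gives
$$P_1(x_2^{p^j})\in p^{j-m}A\qquad(j\geq m).$$
The ring $\Dd_{\XX,z}$ acts $V$-linearly on $\OO_{\XX,z}$, so this divisibility is preserved under left linear combinations. Thus the first entry of every element of ${\cal K}_z$ sends $x_2^{p^j}$ into $p^{j-m}\OO_{\XX,z}$.

Now take $j=m+1$ and $n=p^j$, and consider
$$P_1=\binom{\theta_1-1}{n-1}\binom{\theta_2}{n},\qquad P_2=-\binom{\theta_1}{n}\binom{\theta_2-1}{n-1}.$$
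These are integer-valued polynomials of degree at most $p^j$ in each variable, so they are distributions of level $j$. The identity $\theta\binom{\theta-1}{n-1}=n\binom{\theta}{n}$ shows that $(P_1,P_2)\in{\cal K}_z$. But
$$P_1(x_2^n)=\binom{-1}{n-1}x_2^n=\pm x_2^n$$
is a unit, so it does not lie in $p\,\OO_{\XX,z}$. This is a contradiction.
\end{proof}

\subsection{The case of curves}

We treat separately the reduction modulo powers of $p$ and the ring obtained by inverting $p$, and then combine them. The first step holds in every dimension. It relies on the classical description of $\DD_X$ in characteristic $p$ (see \cite{Sm}).

\begin{lem}\label{lem-modp}
For every $N\geq 1$, the sheaf $\Dd_\XX/p^N\Dd_\XX$ is a coherent $\Dd_\XX$-module.
\end{lem}

\begin{proof}
We first check that $\DD_X$ is a coherent sheaf of rings. In local coordinates it is the union of the subrings
$$\DD_{X,j}={\cal E}nd_{\OO_X^{p^j}}(\OO_X)=\bigoplus_{n_1,\dots,n_d<p^j}\OO_X\,\der^{[n]}.$$
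Each $\DD_{X,j}$ is locally free of finite rank over the central subring $\OO_X^{p^j}$, so it is coherent. By Lucas' theorem, $\der^{[p^jl]}\der^{[n]}=\der^{[p^jl+n]}$ when all $n_i<p^j$. Passing to symbols, we see that the $\der^{[p^jl]}$, $l\in\N^d$, form a basis of $\DD_X$ as a right $\DD_{X,j}$-module.

Finitely many sections of $\DD_X$ lie locally in some $\DD_{X,j}$. Their relations over $\DD_{X,j}$ are of finite type, and by flatness they generate the relations over $\DD_X$. So $\DD_X$ is coherent.

The relations over $\D{}^{\dagger}_\XX$ among $\nu$ sections of $\DD_X$ form an extension of the relations over $\DD_X$ by $\pi(\Dd_\XX)^\nu$. They are therefore of finite type, and $\DD_X$ is a coherent $\Dd_\XX$-module. Finally, $\Dd_\XX/p^N\Dd_\XX$ is an iterated extension of copies of $\DD_X$, and coherent modules are closed under extensions.
\end{proof}

\begin{prop}\label{prop-hered}
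Suppose $d=1$. Let $\UU$ be an affine open with a coordinate $x$, and let $\Lambda=\Gamma(\UU,\Dc^{(m)}_\XX)$. Every left ideal $J$ of $\Lambda_\Q$ is projective.
\end{prop}

\begin{proof}
By \ref{ss-sheaves}(c), $\ov\Lambda$ is an Azumaya algebra over a smooth $k$-algebra $Z$ of dimension $2$. A finitely generated module over an Azumaya algebra is projective if and only if it is projective over the centre. So for every prime $\mathfrak p$ of $Z$, finitely generated $\ov\Lambda_{\mathfrak p}$-modules have projective dimension at most the height of $\mathfrak p$.

The module $M=\Lambda/(J\cap\Lambda)$ has no $\pi$-torsion. Choose an exact sequence
$$0\to L\to\Lambda^\nu\to\Lambda\to M\to 0 .$$
It stays exact modulo $\pi$, so $\ov L$ is projective over $\ov\Lambda$. Since $\Lambda$ is $\pi$-adically complete, $\ov L$ lifts to a finitely generated projective module $L'$. The resulting map $L'\to L$ is an isomorphism, by Nakayama's lemma and because $L$ has no $\pi$-torsion. So $L$ is projective.

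Let $E=\Ext^2_\Lambda(M,\Lambda)$. This finitely generated right $\Lambda$-module is the cokernel of the dual map $(\Lambda^\nu)^*\to L^*$. Hence $E/\pi E=\Ext^2_{\ov\Lambda}(\ov M,\ov\Lambda)$. This is a finitely generated $Z$-module that vanishes at every prime of height at most $1$, so it has finite dimension over $k$. As $E$ is $\pi$-adically complete, it is finitely generated over $V$.

Thus $E_\Q$ is a finite-dimensional $K$-vector space on which $x$ and $\der$ act, with $\der x-x\der=1$. Taking traces gives $E_\Q=0$. Therefore $(\Lambda_\Q^\nu)^*\to L_\Q^*$ is surjective. Since $L_\Q$ is projective, the inclusion $L_\Q\subset\Lambda_\Q^\nu$ splits, and its cokernel $J$ is projective.
\end{proof}

\begin{thm}\label{thm-coh}
The sheaf $\Dd_\XX$ is coherent if and only if $d\leq 1$. If $d\geq 2$, none of its stalks is a coherent ring.
\end{thm}

\begin{proof}
If $d\geq 2$, then by \ref{prop-noncoh} the left ideal of $\Dd_{\XX,z}$ generated by $\theta_1$ and $\theta_2$ is not finitely presented, at any point $z$. If $d=0$, then $\Dd_\XX=\OO_\XX$ is coherent.

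Suppose $d=1$. Let $\varphi:(\Dd)^\nu\to\Dd$ be a linear map over an open of $\XX$. We must show that its kernel is of finite type, which is a local question. We may assume that the open is affine with a coordinate, and that $\varphi$ is given by elements of $\Lambda=\Gamma(\UU,\Dc^{(m)}_\XX)$ for some $m$.

By \ref{prop-hered}, the kernel of the induced map $\Lambda_\Q^\nu\to\Lambda_\Q$ is a direct summand. It is thus the image of right multiplication by an idempotent matrix $\varepsilon$ with entries in $\Lambda_\Q$. By \ref{ss-sheaves}(a) and (b), the sequence
$$(\Dd_\Q)^\nu\xrightarrow{\ \varepsilon\ }(\Dd_\Q)^\nu\xrightarrow{\ \varphi\ }\Dd_\Q$$
is exact. Since $\Dd$ has no $p$-torsion, it follows that
$$\ker\varphi=\{w\in(\Dd)^\nu: w\varepsilon=w\}.$$

Choose $N\geq 1$ such that $p^N\varepsilon$ has entries in $\Lambda$, and put
$${\cal N}=\{w\in(\Dd)^\nu: w\varepsilon\in(\Dd)^\nu\}.$$
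This is the kernel of the map $(\Dd)^\nu\to(\Dd/p^N\Dd)^\nu$ given by $w\mapsto w\,(p^N\varepsilon)$. The target is coherent by \ref{lem-modp}, so $\cal N$ is of finite type.

The map $w\mapsto w\varepsilon$ sends $\cal N$ into $\ker\varphi$, because $\varepsilon$ is idempotent. It is the identity on $\ker\varphi\subset{\cal N}$. Hence $\ker\varphi$ is a quotient of $\cal N$, and it is of finite type.
\end{proof}

\providecommand{\D}{\DD}

\begin{thebibliography}{GLQ}

\bibitem[Ab]{Ab} T. Abe, \emph{Rings of microdifferential operators for arithmetic $\DD$-modules. Construction and an application to the characteristic varieties for curves}, Rend. Semin. Mat. Univ. Padova 134 (2015).

\bibitem[Am]{Am} Y. Amice, \emph{Interpolation $p$-adique}, Bull. Soc. Math. France 92 (1964).

\bibitem[AW]{AW} K. Ardakov and S. Wadsley, \emph{On irreducible representations of compact $p$-adic analytic groups}, Ann. of Math. 178 (2013).

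\bibitem[Be1]{Be1} P. Berthelot, \emph{$\DD$-modules arithmétiques I. Opérateurs différentiels de niveau fini}, Ann. Sci. École Norm. Sup. 29 (1996).

\bibitem[Be2]{Be2} P. Berthelot, \emph{$\DD$-modules arithmétiques II. Descente par Frobenius}, Mém. Soc. Math. France 81 (2000).

\bibitem[Be3]{Be3} P. Berthelot, \emph{Introduction à la théorie arithmétique des $\DD$-modules}, Astérisque 279 (2002).

\bibitem[Ca]{Ca} D. Caro, \emph{Holonomie sans structure de Frobenius et critères d'holonomie}, Ann. Inst. Fourier 61 (2011).

\bibitem[Co]{Co} P. Colmez, \emph{Fonctions d'une variable $p$-adique}, Astérisque 330 (2010).

\bibitem[Ga]{Ga} L. Garnier, \emph{Théorèmes de division sur $\Dc^{(0)}$ et applications}, Bull. Soc. Math. France 123 (1995).

\bibitem[GLQ]{GLQ} M. Gros, B. Le Stum and A. Quirós, \emph{A Simpson correspondence in positive characteristic}, Publ. Res. Inst. Math. Sci. 46 (2010).

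\bibitem[HS]{HS} C. Huyghe and T. Schmidt, \emph{Algèbres de distributions et $\DD$-modules arithmétiques}, Rend. Semin. Mat. Univ. Padova 139 (2018).

\bibitem[Ma]{Ma} A. Macintyre, \emph{On definable subsets of $p$-adic fields}, J. Symbolic Logic 41 (1976).

\bibitem[NS]{NS} R. Nagpal and A. Snowden, \emph{The module theory of divided power algebras}, Illinois J. Math. 61 (2017).

\bibitem[Sm]{Sm} S. P. Smith, \emph{The global homological dimension of the ring of differential operators on a nonsingular variety over a field of positive characteristic}, J. Algebra 107 (1987).

\end{thebibliography}

\end{document}
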